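# Sharp relative and capillary isoperimetric inequalities in codimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp relative isoperimetric inequality for submanifolds of codimension three with free boundary on an arbitrary convex hypersurface. This answers a question of Choe in that codimension; it was previously known in codimension at most two. More generally, we prove a sharp Michael–Simon inequality for the capillary energy, for every adhesion coefficient and in codimension at most three, and we characterize equality. In every higher codimension we strictly improve the constant of Liu, Wang and Weng.

## 1. Introduction

Let $n\ge2$, $m\ge0$ and $N=n+m$. Let $C\subset\mathbb R^N$ be a closed convex set with nonempty interior, smooth boundary $S$ and outer unit normal $\nu$. Let $M\subset \mathbb R^N$ be a compact smooth $n$-dimensional submanifold with corners, with interior $M^\circ$. Its boundary is $\partial M=\Sigma\cup\Gamma$, where the compact smooth faces $\Sigma$ and $\Gamma$ meet only along their common boundary. Either face may be empty. We assume the free boundary condition
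$$\Gamma\subset S,\qquad \mu=-\nu\ \text{ on }\Gamma,$$
where $\mu$ is the outer unit conormal of $M$. We do not need $M$ to stay outside $C$.

Write $\mathrm{II}$ for the second fundamental form of $M$ and $H=\operatorname{tr}\mathrm{II}$. Let $B^d$ be the open unit ball of $\mathbb R^d$, and put
$$\omega_d=|B^d|,\qquad \omega_0=1,\qquad B^d_\lambda=\{z\in B^d:z_1>\lambda\}.$$

### Known results

Choe, Ghomi and Ritoré [CGR2] proved that, for $m=0$,
$$|\Sigma|\ge n(\omega_n/2)^{1/n}|M|^{\frac{n-1}{n}}.\tag{1}$$
Choe [Ch, Open Problem 12.6] asked whether (1) holds for minimal submanifolds. Krummel [K] proved it for relative area minimizers. Building on Brendle [B], Liu, Wang and Weng [LWW] proved
$$|\Sigma|+\int_M|H|\ \ge\ n\Big(\frac{\omega_{n+j}}{2\omega_j}\Big)^{1/n}|M|^{\frac{n-1}n}\qquad\text{with } j=\max\{m-2,0\}.\tag{2}$$
(We have rewritten their constant using $d\omega_d=2\pi\omega_{d-2}$.) The ratio $\omega_{n+j}/\omega_j=\int_{B^n}(1-|z|^2)^{j/2}dz$ is strictly decreasing in $j$. So (2) answers Choe's question only for $m\le2$.

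There have been two relevant advances since then.

- Without a supporting hypersurface, Han and Xu [HX] extended Brendle's sharp inequality to $m\le4$.
- For $m=0$, Fusco, Julin, Morini and Pratelli [FJMP] proved the sharp inequality for the capillary energy $|\Sigma|-\lambda|\Gamma|$. Anastasi, Julin and Morini [AJM] gave another proof and an anisotropic extension, again for $m=0$.

### The new result

**Theorem 1.** *Let $-1<\lambda<1$ and $j=\max\{m-3,0\}$. Every positive smooth function $f$ on $M$ satisfies*
$$\int_M\sqrt{|\nabla f|^2+f^2|H|^2}+\int_\Sigma f-\lambda\int_\Gamma f\ \ge\ n\Big(\frac{|B^{n+j}_\lambda|}{\omega_j}\Big)^{1/n}\Big(\int_M f^{\frac n{n-1}}\Big)^{\frac{n-1}n}.\tag{3}$$
*If $S$ is a sphere or a hyperplane, (3) also holds with $j=\max\{m-4,0\}$.*

*Whenever $j=0$, the constant is sharp. In that case equality holds if and only if $f$ is constant, $M$ lies in an affine $n$-plane and is similar to $\overline{B^n_\lambda}$, and $\Gamma$ is its flat face.*

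Taking $f=1$ and $\lambda=0$ gives the following.

**Corollary 2.** *If $m\le3$, then for every convex support,*
$$|\Sigma|+\int_M|H|\ge n(\omega_n/2)^{1/n}|M|^{\frac{n-1}n},$$
*with equality only for flat half-balls. In particular, Choe's question has an affirmative answer in codimension three.*

For example, for minimal surfaces in $\mathbb R^5$, (2) gives $|\Sigma|^2\ge\frac{4\pi}3|M|$, whereas we obtain the optimal bound $|\Sigma|^2\ge2\pi|M|$.

Theorem 1 strictly improves (2) for every $m\ge3$. It also extends the sharp capillary inequality from $m=0$ to $m=1,2,3$. We do not determine the sharp constant for a general convex support when $m\ge4$.

### Method

We use the Alexandrov–Bakelman–Pucci (ABP) method of Cabré [Ca] and Brendle [B]. As in [HX], passing codimension two relies on the convexity of the normal fibres of the contact set.

The arguments of [HX] and [LWW] do not combine directly. The first differentiates an exact volume identity in the radius, which amounts to integrating against a weight that changes sign. The second gives only a lower bound for the measure of a set of admissible slopes on each sphere, and such a bound cannot be differentiated. Moreover, restricting to that set of slopes need not preserve the convexity of the fibres.

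We use two new ingredients. Proposition 5 is a normal cone inequality that holds for signed weights and for every $\lambda$. It is proved by adding one variable and reducing to a planar quadrant. Proposition 6 replaces the ABP potential by a convex envelope with a Neumann constraint along all of $S$. This shrinks the fibres, keeps them convex, and makes them tile exactly the set that Proposition 5 controls.

## 2. Signed radial weights

Throughout, $g\ge0$ is smooth with compact support in $(0,1)$, and $k=-g'$. Since $\int_{t_0}^\infty k(a+t)\,dt=g(a+t_0)\ge0$, the layer-cake formula gives
$$\int_0^\infty k(a+t)\,\Theta(t)\,dt\ge0\quad\text{for $a\ge0$ and every nondecreasing }\Theta\ge0.\tag{4}$$

For $d=4$, the next lemma is a form of the radial estimate of Han and Xu [HX], which they prove using the spherical Steiner formula and Gauss–Bonnet. We give an elementary proof for all $d\geq3$.

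**Lemma 3.** *Let $d\ge3$ and $a\ge0$. Suppose $w:\mathbb R^d\to[0,L]$ has convex superlevel sets $\{w>t\}$ for all $t>0$. Then*
$$\int_{\mathbb R^d}(L-w)\,k(a+|y|^2)\,dy\ \ge\ \frac{d-2}4\int_{\mathbb R^d}(L-w)\,\frac{g(a+|y|^2)}{|y|^2}\,dy\ \ge\ 0.$$

*Proof.* By the layer-cake formula, we may replace $L-w$ by the indicator of $\mathbb R^d\setminus K$ with $K$ convex. Since $\partial K$ is null, we may take $K$ closed. For $R\ge0$, integration by parts gives
$$\int_R^\infty k(a+r^2)r^{d-1}dr=\tfrac12g(a+R^2)R^{d-2}+\tfrac{d-2}2\int_R^\infty g(a+r^2)r^{d-3}dr .$$
In polar coordinates, this proves the claim when $K=\emptyset$ or $0\in K$. It also shows that
$$I:=\int_{\mathbb R^d}k(a+|y|^2)\,dy=\frac{d-2}2\int_{\mathbb R^d}\frac{g(a+|y|^2)}{|y|^2}\,dy.$$

In the remaining case it suffices to show that the integral of $k(a+|y|^2)$ over $\mathbb R^d\setminus K$ is at least $I/2$. Let $y_0\neq0$ be the point of $K$ nearest to the origin. Then $K$ lies in the half-space $W=\{y:(y-y_0)\cdot y_0\ge0\}$.

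The set $W\setminus K$ is a union of rays $\{y_0+r\theta:r>R(\theta)\}$ with $|\theta|=1$ and $\theta\cdot y_0\ge0$. On such a ray put $t=|y_0+r\theta|^2$. Then
$$r^{d-1}dr=\frac{r^{d-1}}{2(r+\theta\cdot y_0)}\,dt,$$
and the density on the right is nondecreasing. By (4), the integral over $W\setminus K$ is nonnegative.

By (4) with $\Theta(t)=t^{(d-3)/2}$, the integral of $k(a+|y|^2)$ over any affine hyperplane is nonnegative. The set $\mathbb R^d\setminus W$ consists of the half-space $\{y\cdot y_0<0\}$, which contributes $I/2$, and a slab foliated by hyperplanes. This proves the claim. ∎

**Lemma 4.** *For $a\ge0$, $\lambda\in\mathbb R$ and $b\in[-\infty,\infty]$,*
$$\int_{\mathbb R}\int_b^\infty\big(\mathbf 1_{s>\lambda}-\mathbf 1_{\tau>\lambda}\big)\,k(a+s^2+\tau^2)\,ds\,d\tau\ \ge\ 0 .$$

*Proof.* The expression equals the integral of $k(a+s^2+\tau^2)$ over the quadrant
$$\Omega=\{s>\alpha,\ \tau<\beta\},\qquad \alpha=\max\{b,\lambda\},\quad\beta=\min\{b,\lambda\}.$$
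This is clear if $b\ge\lambda$. If $b<\lambda$, we are integrating against $\mathbf 1_{s>\lambda}-\mathbf 1_{s>b,\,\tau>\lambda}$, and it follows by exchanging $s$ and $\tau$ in the second term.

For infinite $b$ the quadrant is empty, so let $b$ be finite. By polar coordinates and (4), it suffices to show that the angular measure of $\Omega$ on the circle of radius $r$ is nondecreasing in $r$.

If $\beta\le0\le\alpha$, this holds because $t\Omega\subset\Omega$ for $t\ge1$.

If $0<\beta\le\alpha$, the angular measure is zero for $r\le\alpha$. For $r>\alpha$ it equals
$$\arccos\frac\alpha r+\min\Big\{\arccos\frac\alpha r,\ \arcsin\frac\beta r\Big\}
=\min\Big\{2\arccos\frac\alpha r,\ \ \frac\pi2-\int_\beta^\alpha\frac{dv}{\sqrt{r^2-v^2}}\Big\}.$$
Both entries on the right are nondecreasing in $r$.

The case $\beta\le\alpha<0$ reduces to the previous one under $(s,\tau)\mapsto(-\tau,-s)$. ∎

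## 3. A signed normal cone inequality

In Sections 3 and 4, $C$ is a compact convex body with $C^1$ boundary $S$.

We use the following standard fact. If $\varphi$ is continuous on a compact set $Z$, then $\varphi(x)-\xi\cdot x$ has a unique minimizer $p_Z(\xi)$ on $Z$ for almost every $\xi\in\mathbb R^N$. Indeed, every minimizer is a subgradient at $\xi$ of the convex function $\xi\mapsto\max_{x\in Z}(\xi\cdot x-\varphi(x))$. This also shows that $p_Z$ is measurable.

**Proposition 5.** *Let $\varphi$ be continuous on $C$. Put $E=\{\xi:p_C(\xi)\in S\}$, and let $s(\xi)=\xi\cdot\nu(p_C(\xi))$ on $E$. Then for every $\lambda\in\mathbb R$,*
$$\int_{E\times\mathbb R}\big(\mathbf 1_{s(\xi)>\lambda}-\mathbf 1_{\tau>\lambda}\big)\,k(|\xi|^2+\tau^2)\,d\xi\, d\tau\ \ge\ 0.$$

*Proof.* For compact $Z\subset C$, let $I(Z,\lambda)$ be the same integral with $p_Z$ in place of $p_C$ in the definitions of $E$ and $s$. As in [CGR1, LWW], we begin with finitely many boundary points.

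*Step 1.* Suppose $Z\cap S=\{p_1,\dots,p_l\}$. Let $J_i$ be the closed set of those $\xi$ for which $p_i$ is a minimizer on $Z$. Up to null sets, the $J_i$ partition $\{p_Z\in S\}$.

Since $(x-p_i)\cdot\nu(p_i)\le0$ on $C$, we have $J_i+t\nu(p_i)\subset J_i$ for $t\ge0$. Hence, for $\xi'\perp\nu(p_i)$, the set $\{s:\xi'+s\nu(p_i)\in J_i\}$ is empty, or all of $\mathbb R$, or a half-line $[b,\infty)$. By Fubini's theorem and Lemma 4 with $a=|\xi'|^2$, each $J_i\times\mathbb R$ contributes a nonnegative amount. So $I(Z,\lambda)\ge0$.

*Step 2.* Let $Z=S\cup C_\delta$, where $C_\delta=\{x\in C:\operatorname{dist}(x,S)\ge\delta\}$ and $\delta>0$. Choose increasing finite sets $S_i\subset S$ with dense union, and put $Z_i=S_i\cup C_\delta$. Uniqueness of the minimizer gives $p_{Z_i}(\xi)\to p_Z(\xi)$ for almost every $\xi$. Since $S$ and $C_\delta$ are disjoint and compact, for such $\xi$ and large $i$ we have $p_{Z_i}(\xi)\in S$ if and only if $p_Z(\xi)\in S$.

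By dominated convergence, $I(Z,\lambda)\ge0$ whenever the set
$$\{\xi:p_Z(\xi)\in S,\ \xi\cdot\nu(p_Z(\xi))=\lambda\}$$
is null. This excludes at most countably many $\lambda$. Since $I(Z,\cdot)$ is right-continuous, $I(Z,\lambda)\ge0$ for all $\lambda$.

*Step 3.* For almost every $\xi$, we have $p_{S\cup C_\delta}(\xi)=p_C(\xi)$ once $\delta$ is small. Dominated convergence gives $I(C,\lambda)\ge0$. ∎

## 4. A convex envelope with a Neumann constraint

We write points of $\mathbb R^{N+1}$ as $\zeta=(\xi,\tau)$.

**Proposition 6.** *Let $M\subset\mathbb R^N$ be nonempty and compact, let $u$ be continuous on $M$, and let $|\lambda|<1$. There are convex, possibly empty, sets $K_x\subset B^{N+1}$ for $x\in M$, with $\{(x,\zeta):\zeta\in K_x\}$ Borel, such that:*

*(a) If $(\xi,\tau)\in K_x$, then $x$ minimizes $u(z)-\xi\cdot z$ over $z\in M$. If moreover $x\in S$, then $\xi\cdot\nu(x)>\lambda$.*

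*(b) Almost every $\zeta$ belongs to at most one $K_x$.*

*(c) The set $G=\bigcup_xK_x$ satisfies*
$$\int_Gk(|\zeta|^2)\,d\zeta\ge\int_{\{\tau>\lambda\}}k(|\zeta|^2)\,d\zeta.$$

*Proof.* Let $\mathcal F$ be the family of convex $1$-Lipschitz functions $\psi:\mathbb R^N\to\mathbb R$ such that $\psi\le u$ on $M$ and
$$\psi(p+t\nu(p))\ge\psi(p)+\lambda t\qquad\text{for all }p\in S,\ t\ge0.\tag{5}$$
This family contains $\operatorname{dist}(\cdot,C)-A$ for a large constant $A$. The function $\varphi=\sup\mathcal F$ is finite and belongs to $\mathcal F$.

For $|\xi|<1$, put $h_\xi(z)=\varphi(z)-\xi\cdot z$. This function tends to $+\infty$ at infinity, because $\varphi\ge\operatorname{dist}(\cdot,C)-A$. The Legendre transform of $\varphi$ is therefore finite on $B^N$, and so is differentiable almost everywhere there. Thus, for almost every $\xi\in B^N$, the function $h_\xi$ has a unique minimizer $x(\xi)$ on $\mathbb R^N$ and a unique minimizer $p(\xi)$ on $C$. In the two claims below, $\xi$ is such a point.

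**Claim 1.** *If $p(\xi)\in\operatorname{int}C$, or if $p(\xi)\in S$ and $\xi\cdot\nu(p(\xi))\le\lambda$, then $x(\xi)=p(\xi)$.*

The first case follows from convexity. In the second case write $p=p(\xi)$. For $z\notin C$, let $z'\in S$ be its nearest point in $C$. By (5),
$$h_\xi(z)\ge h_\xi(z')+\big(\lambda-\xi\cdot\nu(z')\big)|z-z'|\ge h_\xi(p)-|\nu(z')-\nu(p)|\,|z-p|.$$
Also $h_\xi\ge h_\xi(p)$ on $C$. Since $\nu$ is continuous, $h_\xi(z)\ge h_\xi(p)-o(|z-p|)$ as $z\to p$. By convexity, $p$ is a global minimizer.

**Claim 2.** *Let $x=x(\xi)$. If $x\notin S$, or if $x\in S$ and $\xi\cdot\nu(x)>\lambda$, then $x\in M$ and $\varphi(x)=u(x)$.*

Let $\ell(z)=\varphi(x)+\xi\cdot(z-x)$. Then $\ell\le\varphi$, with equality only at $x$. If the conclusion fails, then $\ell<u$ on $M$. So for small $\varepsilon>0$, the function $\varphi_\varepsilon=\max\{\varphi,\ell+\varepsilon\}$ is convex, $1$-Lipschitz and at most $u$ on $M$.

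The compact sets $U_\varepsilon=\{\varphi\le\ell+\varepsilon\}$ shrink to $\{x\}$ as $\varepsilon\downarrow0$. Hence, for small $\varepsilon$, every $p\in S\cap U_\varepsilon$ has $\xi\cdot\nu(p)>\lambda$. At these points $\varphi_\varepsilon$ inherits (5) from $\ell+\varepsilon$. At the other points of $S$ it inherits (5) from $\varphi$. So $\varphi_\varepsilon\in\mathcal F$. But $\varphi_\varepsilon(x)>\varphi(x)$, a contradiction.

**The fibres.** For $x\in\mathbb R^N$ define the convex set
$$V_x=\begin{cases}\mathbb R^{N+1},&x\notin C,\\ \{(\xi,\tau):\xi\cdot\nu(x)>\lambda\},&x\in S,\\ \{(\xi,\tau):\tau>\lambda\},&x\in\operatorname{int}C.\end{cases}$$
For $x\in M$ with $\varphi(x)=u(x)$, put
$$K_x=B^{N+1}\cap V_x\cap(\partial\varphi(x)\times\mathbb R),$$
where $\partial\varphi$ is the subdifferential. For all other $x\in M$, put $K_x=\emptyset$.

Convexity and Borel measurability are clear. Property (a) follows from $\varphi\le u$ and the definition of $V_x$. Property (b) follows from the uniqueness of $x(\xi)$.

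By Claim 2, almost every $(\xi,\tau)\in B^{N+1}$ lies in $G$ exactly when it lies in $V_{x(\xi)}$. Let $E$ and $s$ be as in Proposition 5, applied to $\varphi|_C$. There are three cases.

- If $\xi\notin E$, then $x(\xi)=p(\xi)\in\operatorname{int}C$ by Claim 1. So $(\xi,\tau)\in G$ exactly when $\tau>\lambda$.
- If $\xi\in E$ and $s(\xi)\le\lambda$, then $x(\xi)=p(\xi)$ by Claim 1. So $(\xi,\tau)\notin G$.
- If $\xi\in E$ and $s(\xi)>\lambda$, then either $x(\xi)\notin C$ or $x(\xi)=p(\xi)$. In both cases $(\xi,\tau)\in G$.

Therefore, almost everywhere in $B^{N+1}$,
$$\mathbf 1_G-\mathbf 1_{\tau>\lambda}=\mathbf 1_{E}(\xi)\big(\mathbf 1_{s(\xi)>\lambda}-\mathbf 1_{\tau>\lambda}\big).$$
Since $k(|\zeta|^2)$ is supported in $B^{N+1}$, Proposition 5 gives (c). ∎

## 5. Proof of the inequality

### Reductions

Put $q=n/(n-1)$. Since $t\mapsto t^{1/q}$ is strictly subadditive, it suffices to treat connected $M$, and equality in (3) forces $M$ to be connected. If $m<3$, replace $C$ by $C\times\mathbb R^{3-m}$. We may thus assume $m=3+j$.

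We may also assume that $C$ is compact with $C^1$ boundary. Indeed, for small $\delta>0$, the closed balls of radius $\delta$ centred at $p-\delta\nu(p)$, for $p\in\Gamma$, all lie in $C$. Their convex hull is a compact convex subset of $C$ with an interior tangent ball at every boundary point. Its boundary is therefore $C^1$, contains $\Gamma$, and has normal $\nu$ along $\Gamma$. We replace $C$ by this hull, or by any ball if $\Gamma=\emptyset$.

### The Neumann problem

Define $c\in\mathbb R$ by setting the left side of (3) equal to $nc\int_Mf^q$. With $c_+=\max\{c,0\}$, put $L(x)=c_+^nf(x)^q$. It suffices to prove
$$|B^{n+j}_\lambda|\le\omega_j\int_ML.\tag{6}$$
Indeed, (6) forces $c>0$, and it then rearranges to (3).

By the choice of $c$, the problem
$$\operatorname{div}(f\nabla u)=ncf^q-\sqrt{|\nabla f|^2+f^2|H|^2},\qquad \partial_\mu u=1\ \text{on }\Sigma,\qquad\partial_\mu u=-\lambda\ \text{on }\Gamma\tag{7}$$
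has a weak solution $u\in H^1(M)$. The data are bounded and $\partial M$ is Lipschitz, so $u$ is continuous on $M$ by De Giorgi–Nash–Moser theory (see, e.g., [N]). The right side of the equation is Lipschitz, so $u\in C^2(M^\circ)$ by Schauder theory.

The following barrier argument, in the manner of [FJMP, AJM], needs no further regularity at the corners.

**Lemma 7.** *If $|\xi|<1$ and $u(z)-\xi\cdot z$ attains its minimum over $M$ at $p\in\partial M$, then $p\in\Gamma$ and $\xi\cdot\nu(p)\le\lambda$.*

*Proof.* Suppose not. The Neumann data of $u-\xi\cdot z$ are $1-\xi\cdot\mu$ on $\Sigma$ and $\xi\cdot\nu-\lambda$ on $\Gamma$. Near $p$ they are then at least $2\delta$, for some $\delta>0$.

In a boundary chart, choose a smooth $\rho\ge0$ with $\rho(p)=0$ and $|\nabla\rho(p)|=1$. Set
$$v=u-\xi\cdot z+\delta\rho-A\rho^2+|z-p|^2.$$
Take $A$ large, and then a small neighbourhood $U$ of $p$ in $M$. In the weak sense, $\operatorname{div}(f\nabla v)<0$ in $U$ and $\partial_\mu v>0$ on $U\cap\partial M$. Moreover, $v\ge v(p)+|z-p|^2$ in $U$.

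For small $\varepsilon>0$, the function $\eta=(v(p)+\varepsilon-v)_+$ has compact support in $U$ and is positive near $p$. Testing with it gives
$$-\int_Uf|\nabla\eta|^2=\int_Uf\nabla v\cdot\nabla\eta=-\int_U\eta\operatorname{div}(f\nabla v)+\int_{U\cap\partial M}f\eta\,\partial_\mu v>0,$$
a contradiction. ∎

### The Jacobian estimate

Apply Proposition 6 to $u$. By (a) and Lemma 7, $K_x=\emptyset$ for all $x\in\partial M$.

Regard $M$ as a submanifold of $\mathbb R^N\times\{0\}\subset\mathbb R^{N+1}$. Its normal spaces $N_x$ then have dimension $4+j$. For $x\in M^\circ$ and $y\in N_x$, set
$$\Phi(x,y)=\nabla u(x)+y,\qquad Q_x(y)=\nabla^2u(x)-\langle\mathrm{II}_x,y\rangle.$$
We have $|\Phi|^2=|\nabla u|^2+|y|^2$. The differential of $\Phi$ is block triangular with diagonal blocks $Q_x(y)$ and the identity, so its Jacobian is $\det Q_x(y)$, as in [B].

If $|\Phi(x,y)|\le1$, then (7) and the Cauchy–Schwarz inequality give
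$$f\operatorname{tr}Q_x(y)=ncf^q-|\nabla f+fH|-(\nabla f+fH)\cdot\Phi(x,y)\le ncf^q.\tag{8}$$
Put $D_x(y)=\det Q_x(y)$ if $Q_x(y)\ge0$, and $D_x(y)=0$ otherwise. This function is continuous in $y$. By (8) and the arithmetic–geometric mean inequality,
$$0\le D_x(y)\le L(x)\qquad\text{whenever }|\Phi(x,y)|\le1.$$

By (a) and the first and second derivative tests, each $\zeta\in K_x$ equals $\Phi(x,y)$ for some $y\in N_x$ with $Q_x(y)\ge0$. Define
$$w_x(y)=D_x(y)\,\mathbf 1_{K_x}(\Phi(x,y)).$$
The set $K_x$ is convex, $Q_x$ is affine, and $\det^{1/n}$ is concave on positive semidefinite matrices. Hence $w_x:N_x\to[0,L(x)]$ has convex superlevel sets.

By (b), the area formula is an identity with multiplicity one, so it applies to the signed weight $k$. Using (c), this identity and Lemma 3 in turn, we obtain
$$\begin{aligned}\int_{\{\tau>\lambda\}}k(|\zeta|^2)\,d\zeta&\le\int_Gk(|\zeta|^2)\,d\zeta\\&=\int_M\int_{N_x}w_x(y)\,k(|\nabla u|^2+|y|^2)\,dy\,dx\\&\le\int_ML(x)\int_{N_x}k(|\nabla u|^2+|y|^2)\,dy\,dx.\end{aligned}\tag{9}$$

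Now choose $g$ supported in $(1-\varepsilon,1)$ with $\int g=1$, and put $\gamma(a)=\int_a^\infty g$. Then $\mathbf 1_{a\le1-\varepsilon}\le\gamma(a)\le\mathbf 1_{a<1}$, and
$$\int_{\mathbb R^4}k(a+|y|^2)\,dy=\pi^2\int_0^\infty k(a+t)\,t\,dt=\pi^2\gamma(a).$$
Integrate out four coordinates at each end of (9), choosing on the left four coordinates other than $\tau$. This gives
$$\int_{\{z\in\mathbb R^{n+j}:\,z_1>\lambda\}}\gamma(|z|^2)\,dz\ \le\ \omega_j\int_{\{|\nabla u|<1\}}L.$$
Letting $\varepsilon\to0$ proves (6).

### Spheres and hyperplanes

Suppose $S$ is a sphere or a hyperplane and $m=4+j$. Here we keep the original $C$, and the extra variable is not needed. There is a unit vector $e$ such that, for $\xi\in B^N$ with $\xi\cdot e>\lambda$, no minimizer of $u-\xi\cdot z$ lies on $\partial M$.

For a hyperplane take $e=\nu$, and if $\Gamma=\emptyset$ take any $e$; Lemma 7 applies directly. For a sphere we use an observation from [AJM]. Let $p_0$ minimize $u$ on $\Gamma$, and put $e=\nu(p_0)$. A minimizer $p\in\Gamma$ of $u-\xi\cdot z$ would satisfy $\xi\cdot(p-p_0)\ge0$. Hence $\xi\cdot\nu(p)\ge\xi\cdot e>\lambda$, contrary to Lemma 7.

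The convex sets
$$K_x=\{\xi\in B^N:\ \xi\cdot e>\lambda,\ \ x\text{ minimizes }u-\xi\cdot z\text{ on }M\},\qquad x\in M^\circ,$$
therefore cover $B^N\cap\{\xi\cdot e>\lambda\}$, with multiplicity one almost everywhere. The normal spaces in $\mathbb R^N$ already have dimension $4+j$. So (9) holds in $\mathbb R^N$ with $\tau=\xi\cdot e$, and (6) follows as before.

## 6. The equality case

Let $j=0$ and suppose equality holds in (3). Then $M$ is connected, $c>0$, and $\int_ML=|B^n_\lambda|$.

On $M_1=\{x\in M^\circ:|\nabla u|<1\}$, put $R=\sqrt{1-|\nabla u|^2}$. In the last step of (9), keep the remainder from Lemma 3, with $d=4$. On the support of $g(|\Phi|^2)$ we have $L-w_x\ge L-D_x\ge0$. Letting $\varepsilon\to0$, polar coordinates, the continuity of $D_x$ and Fatou's lemma give
$$\pi^2|B^n_\lambda|+\frac14\int_{M_1}\int_{\{\theta\in N_x:\,|\theta|=1\}}\big(L(x)-D_x(R(x)\theta)\big)\,d\theta\,dx\ \le\ \pi^2\int_{M_1}L .$$
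Thus $M_1$ has full measure in $M$. Also, for almost every $x$, we have $D_x=L(x)>0$ on the whole sphere $|y|=R(x)$.

By (8) and the equality case of the arithmetic–geometric mean inequality, $Q_x(y)=cf^{1/(n-1)}\mathrm{Id}$ on that sphere. Comparing $y$ with $-y$, and then using continuity in $x$, we find
$$\mathrm{II}=0,\qquad\nabla^2u=h\,\mathrm{Id},\qquad h:=cf^{1/(n-1)},$$
throughout $M^\circ$. So $M$ lies in an affine $n$-plane. In Cartesian coordinates on this plane, $\partial_ih=\partial_iu_{ll}=\partial_lu_{il}=0$ for $l\ne i$. Hence $h$ and $f$ are constant.

After a similarity and a rescaling of $u$, we have $M\subset\mathbb R^n$, $u=|x|^2/2+\text{const}$ and $|M|=|B^n_\lambda|$. Since $|\nabla u|<1$ almost everywhere, $M\subset\overline{B^n}$. The boundary conditions in (7) now give
$$\Sigma\subset\partial B^n,\qquad p\cdot\nu(p)=\lambda\quad\text{for }p\in\Gamma.$$
The face $\Gamma$ is nonempty, since otherwise $M=\overline{B^n}$, whose volume is too large.

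Choose $p$ in the relative interior of $\Gamma$, and set $e=\nu(p)=-\mu(p)\in\mathbb R^n$. By the convexity of $C$, we have $\Gamma\subset\{x\cdot e\le\lambda\}$. The connected open cap $B^n\cap\{x\cdot e>\lambda\}$ therefore does not meet $\partial M$. It contains $p+te\in M^\circ$ for small $t>0$, so it is contained in $M$.

This cap has the same volume as $M$, so $M$ is its closure. Since $\Sigma\subset\partial B^n$ and $\Gamma\subset\{x\cdot e\le\lambda\}$, the face $\Gamma$ is the flat one.

Conversely, for $M=\overline{B^n_\lambda}$ with flat face $\Gamma$, the divergence theorem gives $|\Sigma|-\lambda|\Gamma|=n|B^n_\lambda|$. This is equality in (3) for constant $f$. The proof of Theorem 1 is complete. ∎

## References

[AJM] G. Anastasi, V. Julin, M. Morini, *The isoperimetric inequality for anisotropic capillarity outside convex sets*, arXiv:2612.14760.

[B] S. Brendle, *The isoperimetric inequality for a minimal submanifold in Euclidean space*, J. Amer. Math. Soc. 34 (2021), 595–603.

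[Ca] X. Cabré, *Elliptic PDE's in probability and geometry: symmetry and regularity of solutions*, Discrete Contin. Dyn. Syst. 20 (2008), 425–457.

[Ch] J. Choe, *Isoperimetric inequalities of minimal submanifolds*, in Global Theory of Minimal Surfaces, Clay Math. Proc. 2, Amer. Math. Soc., 2005.

[CGR1] J. Choe, M. Ghomi, M. Ritoré, *Total positive curvature of hypersurfaces with convex boundary*, J. Differential Geom. 72 (2006), 129–147.

[CGR2] J. Choe, M. Ghomi, M. Ritoré, *The relative isoperimetric inequality outside convex domains in $\mathbb R^n$*, Calc. Var. Partial Differential Equations 29 (2007), 421–429.

[FJMP] N. Fusco, V. Julin, M. Morini, A. Pratelli, *The isoperimetric inequality for the capillary energy outside convex sets*, Geom. Funct. Anal. 36 (2026), 1457–1486.

[HX] B.-X. Han, Z.-F. Xu, *Optimal transport and the ABP method in higher codimension*, arXiv:2608.27248.

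[K] B. Krummel, *Higher codimension relative isoperimetric inequality outside a convex set*, arXiv:1710.04821.

[LWW] L. Liu, G. Wang, L. Weng, *The relative isoperimetric inequality for minimal submanifolds with free boundary in the Euclidean space*, J. Funct. Anal. 285 (2023), 109945.

[N] R. Nittka, *Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains*, J. Differential Equations 251 (2011), 860–880.
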